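\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On Atoms of Exponential Integrals\\ of L\'evy Processes: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a bivariate L\'evy process $(\xi,\eta)$, Bertoin, Lindner and Maller
showed that a convergent integral $\int_0^\infty e^{-\xi_{t-}}\,d\eta_t$
has an atom only if it is constant, and they found all characteristic
triplets for which this happens. We give a short proof of their full
theorem. Passing to the limit in a single inequality shows that the mass
$p$ of a largest atom satisfies $p\le p^2$. The three conditions on the
triplet are then read off from the three terms of one L\'evy--It\^o
decomposition.
\end{abstract}

\section{Introduction}\label{s1}

This note gives a simpler proof of Theorem~2.2 of Bertoin, Lindner and
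Maller~\cite{blm}. That theorem decides when the law of
\[
I=\lim_{t\to\infty}I_t,\qquad I_t:=\int_0^t e^{-\xi_{s-}}\,d\eta_s,
\]
has an atom, where $(\xi,\eta)$ is a L\'evy process whose components may
depend on each other in any way. These laws are the stationary
distributions of generalised Ornstein--Uhlenbeck processes (Lindner and
Maller~\cite{lm}), and Erickson and Maller~\cite{em} determined when the
limit exists. The theorem has two parts: an atom forces $I$ to be constant,
and constancy is equivalent to explicit conditions on the characteristic
triplet. The results of \cite{blm} on integrals
$\int_0^\infty g(\xi_t)\,dt$ are a separate matter and are not treated here.

The first part has its origin in the theory of perpetuities. The proof in
\cite{blm} follows Grincevi\v{c}ius~\cite{grin} and constructs atoms of mass
close to one by a chain of $\varepsilon$--$\delta$ estimates and
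inclusion--exclusion. Alsmeyer, Iksanov and R\"osler~\cite[Theorem~1.3]{air}
show instead that the atoms of maximal mass carry the whole law, and then
use symmetrisation to see that there is only one. The shortest earlier
argument known to us is the maximum principle for affine recursions, as
written for instance by Gao, Guivarc'h and
Le~Page~\cite[Proposition~2.1]{ggl}. In the present setting it runs as
follows. The atoms of maximal mass form a finite set. The stationarity
equation expresses each maximal mass as an average of masses, so the inverse
of the random affine map sends this set into itself, and hence permutes it.
Its barycentre is therefore a fixed point, and contraction identifies $I$
with that point.

Our argument needs no invariant set, no fixed point and no contraction. Let
$a$ be an atom of largest mass $p$. Given the path up to time $n$, the event
$\{I=a\}$ requires an independent copy of $I$ to take one prescribed value.
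Thus
\[
P(I=a\mid\mathcal F_n)\le p .
\]
By L\'evy's zero--one law the left side tends to $\mathbf 1_{\{I=a\}}$, so
$p=1$. Even the zero--one law can be avoided: in Lemma~\ref{lem} we take the
limit by bounded convergence alone. Bounding a conditional probability and
appealing to L\'evy's law is a familiar device, and the use of zero--one laws
to prove purity of a distribution goes back to Jessen and Wintner~\cite{jw}.
We do not know of an earlier proof of the present result along these lines.

For the second part, the appendix of \cite{blm} takes the logarithm of a
Dol\'eans-Dade exponential, identifies the Gaussian part and the L\'evy
measure of an auxiliary bivariate process, and recovers the drift from a
limit of truncated sums of jumps. We apply It\^o's formula to $e^{-\xi}$,
which makes the condition linear and gives all three parts of the triplet
at once. The process $U$ arising there is standard, see e.g.\ Behme et
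al.~\cite[Section~3]{blrr}, so the gain in this part is one of arrangement.
The decomposition \eqref{eq-split} and the short passages between (ii),
(iii) and (iv) below are those of \cite{blm}. The whole proof is in
Section~\ref{s2}.

It remains to fix notation. As in \cite{blm}, neither $\xi$ nor $\eta$ is
the zero process. Stochastic integrals refer to the completed natural
filtration $(\mathcal F_t)$ of $(\xi,\eta)$, and $X\equiv0$ means that
almost surely (a.s.) $X_t=0$ for all $t$. The stochastic exponential
$\mathcal E(X)$ is the unique solution $Z$ of $Z_t=1+\int_0^tZ_{s-}\,dX_s$
(Protter~\cite[Theorem~II.37]{protter}). The characteristic triplet
$(\gamma,\Sigma,\Pi)$ of $(\xi,\eta)$, with $\gamma=(\gamma_1,\gamma_2)$, is
taken with truncation on the disc $D=\{(x,y):x^2+y^2\le1\}$. We write
$\sigma_\xi^2=\Sigma_{11}$, and $\Pi_\xi$ for the L\'evy measure of $\xi$.

Let $N$ be the Poisson measure of the jumps of $(\xi,\eta)$, which has
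intensity $ds\,\Pi(dz)$. For a Borel function $f$ with $|f(z)|\le C|z|$ on
$D$, put
\[
J_t(f):=\int_{(0,t]\times\mathbb R^2}f(z)\,
\bigl(N(ds,dz)-\mathbf 1_D(z)\,ds\,\Pi(dz)\bigr),\qquad z=(x,y).
\]
This is a compensated integral over $D$ plus a finite sum over its
complement. It is linear in $f$, it vanishes if $f=0$ $\Pi$-almost
everywhere, and its jump at time $t$ is $f(\Delta\xi_t,\Delta\eta_t)$. The
L\'evy--It\^o decomposition (Sato~\cite[Theorem~19.2]{sato}) states that
\begin{equation}\label{eq-LI}
\xi_t=\gamma_1t+B^\xi_t+J_t(x),\qquad
\eta_t=\gamma_2t+B^\eta_t+J_t(y),
\end{equation}
where $(B^\xi,B^\eta)$ is a centred Brownian motion with covariance matrix
$\Sigma$.

\section{Atoms of the exponential integral}\label{s2}

We begin with the step from an atom to a constant. The statement is that of
\cite[Lemma~2.1]{blm}, with the hypotheses required only along a sequence.

\begin{lemma}\label{lem}
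Let $\psi$ be a real random variable with an atom. Suppose that
$\psi=Q_n+M_n\psi_n$ a.s.\ for each $n\in\mathbb N$, where $M_n\ne0$ a.s.\
and $\psi_n$ is a copy of $\psi$ independent of $(Q_n,M_n)$. If
$Q_n\to\psi$ in probability, then $\psi$ is a.s.\ constant.
\end{lemma}

\begin{proof}
Let $a$ be an atom of largest mass $p>0$. Given $(Q_n,M_n)$, the event
$\{\psi=a\}=\{\psi_n=(a-Q_n)/M_n\}$ has conditional probability at most $p$.
Hence, for $r>0$,
\begin{equation}\label{eq-key}
E\bigl[e^{-r|Q_n-a|}\,\mathbf 1_{\{\psi=a\}}\bigr]
\le p\,E\bigl[e^{-r|Q_n-a|}\bigr].
\end{equation}
By bounded convergence, letting $n\to\infty$ gives
$p\le p\,E[e^{-r|\psi-a|}]$, and then letting $r\to\infty$ gives $p\le p^2$.
So $p=1$.
\end{proof}

We can now prove the theorem of Bertoin, Lindner and Maller.

\begin{theorem}\label{thm}
For a bivariate L\'evy process $(\xi,\eta)$ with $\xi_t\to\infty$ a.s., the
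five statements below are equivalent.
\begin{itemize}
\item[(i)] The limit $I=\lim_{t\to\infty}I_t$ exists and is finite a.s., and
its law has an atom.
\item[(ii)] There is a real constant to which $I_t$ converges a.s.
\item[(iii)] For some $k\ne0$, almost surely $I_t=k(1-e^{-\xi_t})$ for all
$t>0$.
\item[(iv)] For some $k\ne0$, $e^{-\xi}=\mathcal E(-\eta/k)$.
\item[(v)] For some $k\ne0$, the measure $\Pi$ is carried by the curve
$y=k(1-e^{-x})$,
\begin{equation}\label{eq-cov}
\Sigma=\sigma_\xi^2\begin{pmatrix}1&k\\k&k^2\end{pmatrix},
\end{equation}
and
\begin{equation}\label{eq-drift}
\gamma_1-\frac{\gamma_2}{k}=\frac{\sigma_\xi^2}{2}
+\int_{x^2+k^2(1-e^{-x})^2\le1}(e^{-x}-1+x)\,\Pi_\xi(dx).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and fix $t\ge0$. The process
$(\xi_{t+s}-\xi_t,\eta_{t+s}-\eta_t)_{s\ge0}$ is a copy of $(\xi,\eta)$
independent of $\mathcal F_t$. Its exponential integral $I^{(t)}$ is
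therefore a copy of $I$ independent of $\mathcal F_t$, and splitting the
integral $I$ at time $t$ gives
\begin{equation}\label{eq-split}
I=I_t+e^{-\xi_t}I^{(t)}\quad\text{a.s.}
\end{equation}
Lemma~\ref{lem}, with $Q_n=I_n$ and $M_n=e^{-\xi_n}$, yields (ii).

If (ii) holds with limit $k$, then \eqref{eq-split} reads
$I_t=k(1-e^{-\xi_t})$ a.s. By right-continuity this holds for all $t$
simultaneously. Moreover $k\ne0$, since otherwise
$\eta_t=\int_0^te^{\xi_{s-}}\,dI_s\equiv0$. This is (iii). In turn (iii)
implies (i), because $\xi_t\to\infty$. The identity in (iii) can also be
written as $e^{-\xi_t}=1+\int_0^te^{-\xi_{s-}}\,d(-\eta_s/k)$, so (iii) and
(iv) say the same thing.

It remains to compare (iii) with (v), for a fixed $k\ne0$. Put
\[
b:=\frac{\sigma_\xi^2}{2}+\int_D(e^{-x}-1+x)\,\Pi(dx,dy),
\]
which is finite because the integrand is $O(x^2)$. It\^o's formula
\cite[Theorem~II.32]{protter} gives
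$e^{-\xi_t}=1+\int_0^te^{-\xi_{s-}}\,dU_s$, where
\begin{align*}
U_t&=-\xi_t+\frac{\sigma_\xi^2}{2}\,t
+\sum_{0<s\le t}\bigl(e^{-\Delta\xi_s}-1+\Delta\xi_s\bigr)\\
&=-\xi_t+bt+J_t(e^{-x}-1+x).
\end{align*}
With $L:=\eta+kU$ we thus have
$I_t-k(1-e^{-\xi_t})=\int_0^te^{-\xi_{s-}}\,dL_s$. Integrating
$e^{\xi_{s-}}$ against this process recovers $L$, so (iii) is equivalent to
$L\equiv0$. By \eqref{eq-LI},
\begin{equation}\label{eq-L}
L_t=(\gamma_2-k\gamma_1+kb)\,t+\bigl(B^\eta_t-kB^\xi_t\bigr)+J_t(f),
\end{equation}
where $f(x,y):=y-k(1-e^{-x})$.

If $L\equiv0$, then $L$ has no jumps, so a.s.\ $N$ has no point in
$(0,1]\times\{f\ne0\}$. Hence $\Pi(f\ne0)=0$ and $J(f)\equiv0$. Taking
expectations in \eqref{eq-L} then shows that the first term vanishes, and
so the second does too. The converse being clear, $L\equiv0$ if and only if
\[
\Pi(f\ne0)=0,\qquad B^\eta-kB^\xi\equiv0,\qquad \gamma_1-\gamma_2/k=b .
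\]
These are the three conditions in (v). The first places $\Pi$ on the curve.
The second implies \eqref{eq-cov}, and \eqref{eq-cov} implies
$\operatorname{Var}(B^\eta_t-kB^\xi_t)=0$. A point of the curve lies in $D$
exactly when $x^2+k^2(1-e^{-x})^2\le1$, so given the first condition the
third is \eqref{eq-drift}.
\end{proof}

\noindent{\bf Remarks.}\ (i)\ The hypothesis $\xi_t\to\infty$ was used only
to return from (iii) to (i). The constant $k$ is the same in (iii), (iv) and
(v), and it is the value of $I$.

\medskip
(ii)\ The proof of Lemma~\ref{lem} also gives the law of pure types. Keep the
hypotheses of the lemma, except for the existence of an atom. For a
non-empty compact set $K$ let
\[
p_K:=\sup\{P(q+m\psi\in K):q\in\mathbb R,\ m\ne0\}.
\]
In \eqref{eq-key} replace $\{\psi=a\}$ by $\{\psi\in K\}$, $|Q_n-a|$ by
$\operatorname{dist}(Q_n,K)$, and $p$ by $p_K$. The same two limits give
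$P(\psi\in K)\le p_K\,P(\psi\in K)$. If the law of $\psi$ is not absolutely
continuous, then by inner regularity it charges a compact Lebesgue null set
$K$, and so $p_K=1$. The law is then carried by countably many affine images
of $K$, and is singular. Hence $\psi$ is constant, continuous singular or
absolutely continuous. This applies to $I$ by \eqref{eq-split}. Applied to a
convergent perpetuity with non-zero multipliers, it recovers
\cite[Theorem~1.3]{air} without characteristic functions.

\end{document}
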